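\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\renewcommand{\qedsymbol}{\rule{1ex}{1ex}}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\so}{\mathrm{so}}
\newcommand{\lsl}{\mathrm{sl}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N_0}

\title{Algebra Embeddings between the Quantum Groups $U_p(\h)$ and $U_q(\g)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $q$ not a root of unity it is investigated which inclusions $\h\subset\g$ of complex Lie algebras lift to homomorphisms $U_p(\h)\to U_q(\g)$ of associative algebras. The parameter $p$ is free and the comultiplications are disregarded. It is shown that a reductive subalgebra of maximal rank in a classical Lie algebra lifts if and only if it is a Levi subalgebra, and that a symmetric subalgebra of a simple Lie algebra not of type $A$ lifts if and only if it is Hermitian. For $n=5$ and $n\geq7$ the algebra $U_q(\so_n)$ has no subalgebra isomorphic to $U_p(\so_{n-1})$. The even part of a basic classical Lie superalgebra of type II does not lift either. The obstruction is found in a single highest weight module.
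\end{abstract}

\noindent AMS subject classification: 17B37, 17B10, 81R50

\section{Introduction}

Much of the representation theory of a simple Lie algebra $\g$ proceeds by restriction to subalgebras $\h$, the Gelfand--Tsetlin chain $\so_n\supset\so_{n-1}\supset\cdots$ being the best known instance. For the Drinfeld--Jimbo algebra $U_q(\g)$ one would like to have corresponding subalgebras $U_q(\h)$. They are evident for Levi subalgebras, but not for the orthogonal chain. This is one reason why the nonstandard deformations of Gavrilik and Klimyk \cite{GK} and the coideal subalgebras of Letzter \cite{Le} are used instead.

For maps which respect the comultiplication, non-existence theorems were given by Hayashi \cite{Ha} and Braverman \cite{Br}. Restriction of modules, however, needs only an algebra homomorphism. Over formal power series such a homomorphism always exists, because $U_\hbar(\g)$ and $U(\g)[[\hbar]]$ are isomorphic algebras \cite{Dr}. The \emph{embedding problem} asks whether there is one for a numerical value of $q$. Embeddings within particular representations were constructed in \cite{VdJ,Sc}. Berenstein and Greenstein \cite[Appendix A]{BG} excluded the most obvious formula for $\so_5\subset\lsl_4$. Mudrov \cite{Mu2} pointed out that no natural quantum subalgebra is known for the stabilizers of non-Levi conjugacy classes. None of these results rules out embeddings given by arbitrary expressions in the generators.

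We solve the embedding problem for two classes of subalgebras. For subalgebras of maximal rank, any $2$-torsion in the quotient of the two root lattices is an obstruction (Theorem \ref{t-maxrank}). In the classical Lie algebras this leaves precisely the Levi subalgebras. Among the symmetric subalgebras of a simple Lie algebra not of type $A$, precisely the Hermitian ones lift (Theorem \ref{t-symm}). It follows that for $n\geq7$ every algebra homomorphism $U_p(\so_{n-1})\to U_q(\so_n)$ has scalar values.

The proofs rest on a simple highest weight module of $U_q(\g)$ which is too small to carry an action of $U_p(\h)$. For symplectic and orthogonal algebras, the singular vectors responsible for this were found by explicit computation by Mudrov \cite{Mu1,Mu2,Mu3}, who used them to quantize conjugacy classes. We obtain them for all types from the quantum Casimir operator.

Section \ref{sec-quant} defines quantizations of a subalgebra and compares them with arbitrary homomorphisms. In Section \ref{sec-modules} the modules are constructed and a general criterion is derived (Proposition \ref{p-crit}). The classification theorems are stated and proved in Section \ref{sec-class}. Section \ref{sec-super} deals with quantum supergroups.

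Two cases are not settled here. The first consists of the outer symmetric subalgebras in type $A$, which include $\so_5\subset\so_6$. The second consists of the maximal rank subalgebras of exceptional Lie algebras for which the torsion is nonzero and of odd order, such as $\lsl_3\subset G_2$. For the semisimple ones among the latter we exclude only the embeddings which preserve the two Borel parts (Theorem \ref{t-triang}).

The following conventions are in force up to the end of Section \ref{sec-class}. Algebras are complex and homomorphisms are unital. The Lie algebra $\g$ is simple, with Cartan subalgebra $\ft$, root system $\Phi$, base $\Delta$, Weyl group $W$ and root lattice $Q$. The invariant form $(\cdot,\cdot)$ identifies $\Lambda:=\Q Q$ with the rational part of $\ft$. We write $\beta^\vee=2\beta/(\beta,\beta)$, and $\rho$ is half the sum of the positive roots. We fix $q=e^\hbar$, not a root of unity, and set $q^r=e^{\hbar r}$. Thus $q^r$ is not a root of unity for any rational $r\neq0$.

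\section{Quantizations of subalgebras}\label{sec-quant}

\subsection{The algebra $U_q(\g)$: basic facts}\label{ss-facts}

We take $U=U_q(\g)$ with generators $E_\alpha,F_\alpha$ ($\alpha\in\Delta$) and $K_\mu$ ($\mu\in\Lambda$) and the usual relations \cite{Ja,Lu}. The forms attached to the root and weight lattices are subalgebras of $U$, so our non-existence results apply to them too. The algebra $U$ is graded by $Q$, we have $K_\mu uK_\mu^{-1}=q^{(\mu,\nu)}u$ for $u$ of degree $\nu$, and $U=U^-\otimes U^0\otimes U^+$. Lusztig's automorphisms $T_w$, $w\in W$, are normalized as in \cite[Chapter 8]{Ja}. Besides the PBW theorem we need three standard facts.

\begin{description}
\item[(F1)] The units of $U$ are the nonzero multiples of the $K_\mu$. Indeed, $U$ has a filtration whose graded algebra is an iterated skew polynomial ring over $U^0=\C\Lambda$ \cite[Section 1]{DK}.

\item[(F2)] Finite dimensional weight modules of a Drinfeld--Jimbo algebra are completely reducible. Up to a twist by signs, the simple ones have the classical characters (\cite[Chapter 5]{Ja}, \cite[33.1]{Lu}). Hence the multiplicity of each highest weight is determined by the character as in the classical case.

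\item[(F3)] There is a formal sum $\Theta=\sum_{\eta\in\N\Delta}\Theta_\eta$ with $\Theta_\eta\in U^-_{-\eta}\otimes U^+_\eta$ and $\Theta_0=1\otimes1$ such that
\[
(F_\alpha\otimes K_\alpha^{-1}+1\otimes F_\alpha)\,\Theta
=\Theta\,(F_\alpha\otimes K_\alpha+1\otimes F_\alpha),
\]
see \cite[4.1.2]{Lu}. The first factor on the left is the coproduct of $F_\alpha$, and the antipode satisfies $S(F_\alpha)=-F_\alpha K_\alpha$.
\end{description}

\subsection{Quantizations of an inclusion $\h\subset\g$}\label{ss-def}

Let $\h\subset\g$ be a reductive algebraic subalgebra with a Cartan subalgebra $\fs\subset\ft$. Using the invariant form we regard its root system $\Psi$ as a subset of $\fs\cap\Lambda$. Let $\Pi$ be a base of $\Psi$. By $U_p(\h)$ we mean the Drinfeld--Jimbo algebra of $[\h,\h]$, with generators $e_\beta,f_\beta,k_\beta^{\pm1}$, $\beta\in\Pi$. Each simple ideal may have its own parameter, which is not a root of unity. In particular,
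\begin{equation}\label{eq-relh}
k_\beta e_{\beta'}k_\beta^{-1}=p_\beta^{(\beta',\beta^\vee)}e_{\beta'},\qquad
[e_\beta,f_{\beta'}]=\delta_{\beta\beta'}\frac{k_\beta-k_\beta^{-1}}{p_\beta-p_\beta^{-1}},
\end{equation}
where $p_\beta^{(\beta',\beta^\vee)}$ is symmetric in $\beta$ and $\beta'$. An element of $U$ has \emph{$\fs$-weight} $\beta$ if the degrees of all its homogeneous components restrict to $\beta$ on $\fs$.

\begin{defin}
A \emph{quantization} of $\h\subset\g$ is an algebra homomorphism $\varphi:U_p(\h)\to U$, for some choice of the parameters $p$, such that for all $\beta\in\Pi$:
\begin{description}
\item[(Q1)] $\varphi(e_\beta)$ and $\varphi(f_\beta)$ have $\fs$-weights $\beta$ and $-\beta$;
\item[(Q2)] $\varphi(k_\beta)=c_\beta K_{\mu_\beta}$, where $c_\beta\in\C^\times$ and $\mu_\beta$ is a nonzero rational multiple of $\beta$.
\end{description}
If a quantization exists, $\h$ is called \emph{quantizable}.
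\end{defin}

Composing with $T_w$ replaces $(\fs,\Pi)$ by $(w\fs,w\Pi)$. Moreover, each element of the Weyl group of $\h$ acts on $\fs$ as some element of $W$ does. Therefore quantizability does not depend on the bases $\Pi$ and $\Delta$. In particular, Levi subalgebras are quantizable.

\begin{lemma}\label{l-norm}
For a quantization we have $c_\beta=\pm1$ and $\mu_\beta\in Q$. For each simple ideal of $\h$ there is a rational number $a\neq0$ such that its simple roots satisfy
\begin{equation}\label{eq-param}
\mu_\beta=a\beta,\qquad p_\beta^{(\beta',\beta^\vee)}=q^{a(\beta,\beta')}.
\end{equation}
\end{lemma}

\begin{proof}
Each character $t$ of $\Lambda/2Q$ defines a one dimensional $U$-module on which $K_\mu$ acts by $t(\mu)$ and elements of nonzero degree act by zero. By (\ref{eq-relh}), $c_\beta^2\,t(2\mu_\beta)=1$ for all such $t$. This gives the first assertion.

Since $\varphi(k_\beta)^2\neq1$, the elements $\varphi(e_\beta)$ and $\varphi(f_\beta)$ are nonzero. Hence $p_\beta^{(\beta',\beta^\vee)}=q^{(\mu_\beta,\beta')}$. By symmetry $(\mu_\beta,\beta')=(\mu_{\beta'},\beta)$, so the ratio of $\mu_\beta$ to $\beta$ is the same for adjacent simple roots.
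\end{proof}

After changing the signs of some pairs $e_\beta,k_\beta$ we may and shall assume that $c_\beta=1$. From (\ref{eq-param}) we get $q^{(\mu_\beta,\lambda)}=\pm p_\beta^{(\lambda,\beta^\vee)}$ for every integral weight $\lambda$. So, up to signs, $\varphi$ restricts weights in the classical way.

\subsection{Arbitrary homomorphisms}

For semisimple $\h$, conditions (Q1) and (Q2) only specify which inclusion is meant, as the next lemma shows.

\begin{lemma}\label{l-arb}
Let $\h$ be any semisimple Lie algebra with Cartan subalgebra $\fs$, and let $\varphi:U_p(\h)\to U$ be an algebra homomorphism with $\varphi(e_\beta)\neq0$ for all $\beta$. Then there is an injective linear map $\iota:\fs\to\ft$ such that:

(i) $\varphi(e_\beta)$ and $\varphi(f_\beta)$ have weights $\beta$ and $-\beta$ with respect to $\iota$, and $\varphi(k_\beta)=\pm K_{\mu_\beta}$ with $\mu_\beta\in\Q^\times\iota(\beta^\vee)$;

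(ii) the pullback under $\iota$ of the character of any finite dimensional $\g$-module is the character of an $\h$-module.
\end{lemma}

\begin{proof}
By (F1), $\varphi(k_\beta)=c_\beta K_{\mu_\beta}$ with $\mu_\beta\in\Lambda$. If $\nu$ is the degree of a component of $\varphi(e_{\beta'})$, then $q^{(\mu_\beta,\nu)}=p_\beta^{\beta'(\beta^\vee)}$. The case $\beta'=\beta$ gives $p_\beta^2=q^{r_\beta}$ with $r_\beta\in\Q^\times$. Put $\iota(\beta^\vee)=2\mu_\beta/r_\beta$. Then $(\nu,\iota(\beta^\vee))=\beta'(\beta^\vee)$, and similarly for $f_{\beta'}$. Since the Cartan matrix is invertible, $\iota$ is injective. The counit of $U$ gives $c_\beta^2=1$. This proves (i).

On the weight space $V_\lambda$ of a finite dimensional $U$-module of type 1, $\varphi(k_\beta)^2$ acts by $q^{r_\beta(\lambda,\iota(\beta^\vee))}$. Hence $V_\lambda$ has the weight $\lambda\circ\iota$ for $U_p(\h)$, and (ii) follows from (F2).
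\end{proof}

\section{Singular vectors in scalar highest weight modules}\label{sec-modules}

\subsection{The modules $M(t)$ and $L(t)$}\label{ss-ML}

Fix $J\subset\Delta$ and $\alpha_*\in\Delta\setminus J$. We write $E_*,F_*,K_*$ for the generators belonging to $\alpha_*$, and $U_J$ for the subalgebra generated by $E_\alpha,F_\alpha,K_\alpha^{\pm1}$, $\alpha\in J$. Let $t:\Lambda\to\C^\times$ be a character with $t(\alpha)=1$ for $\alpha\in J$, and put
\[
z:=t(\alpha_*)^2.
\]
Every $z\in\C^\times$ occurs.

Let $M(t)$ be the $U$-module generated by $v$ with the relations $K_\mu v=t(\mu)v$, $E_\alpha v=0$ for $\alpha\in\Delta$, and $F_\alpha v=0$ for $\alpha\in J$. Let $L(t)$ be its simple quotient. Vectors in $U^-_{-\nu}v$ are said to have \emph{depth} $\nu$. A vector is \emph{$J$-singular} if it is nonzero and killed by all $E_\alpha$, $\alpha\in J$.

We identify all the modules $M(t)$ with $U^-/\sum_{\alpha\in J}U^-F_\alpha$. Then the actions of $U^-$ and $U_J$ do not depend on $t$. Since $[E_*,U^-]\subset U^-K_*+U^-K_*^{-1}$, we have
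\begin{equation}\label{eq-linear}
K_*E_*=zA-B\quad\text{on }M(t),
\end{equation}
with operators $A$ and $B$ independent of $t$. By the PBW theorem the character of $M(t)$, relative to $v$, is
\begin{equation}\label{eq-char}
\prod_{\alpha\in\Phi^+\setminus\Z J}(1-e^{-\alpha})^{-1}.
\end{equation}

Let $M_k\subset M(t)$ and $L_k\subset L(t)$ be spanned by the vectors with depth in $k\alpha_*+\N J$. These are finite dimensional $U_J$-modules. The module $M_1$ is generated by the highest weight vector $F_*v$, so it is simple. By (\ref{eq-char}) its weight spaces are one dimensional.

\subsection{The Casimir operator on $M_2$}

Let $\Omega$ be obtained from $\Theta$ by applying $S\otimes\mathrm{id}$ and multiplying \cite[6.1.1]{Lu}. Then $\Omega=1+\sum_{\eta\neq0}\Omega_\eta$ with $\Omega_\eta\in U^-_{-\eta}K_\eta U^+_\eta$, and the sum is finite on each vector of $M(t)$. The same operation turns (F3) into $\Omega F_\alpha=F_\alpha K_\alpha^2\Omega$. Since $\Omega v=v$, induction shows that $\Omega$ acts on vectors of depth $\nu$ by the scalar
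\begin{equation}\label{eq-cas}
t(\nu)^2q^{-c(\nu)},\qquad\text{where } c(\nu):=(\nu,\nu)-2(\rho,\nu).
\end{equation}

\begin{lemma}\label{l-key}
For each $\nu\in2\alpha_*+\N J$ there is a number $z_\nu$ with $z_\nu^2=q^{c(\nu)}$ such that:

(i) if $z=z_\nu$, then $L(t)$ has no $J$-singular vector of depth $\nu$;

(ii) if $z\notin\{1,z_\nu\}$ and $M(t)$ has a $J$-singular vector of depth $\nu$, then so does $L(t)$.
\end{lemma}

\begin{proof}
Let $Y$ be the space of vectors of depth $\nu$ in $M(t)$ which are killed by all $E_\alpha$, $\alpha\in J$. It does not depend on $t$. By complete reducibility it maps onto the corresponding subspace of $L(t)$. If $Y=0$, either square root of $q^{c(\nu)}$ will do.

Let $0\neq u\in Y$. The vectors of depth $\nu-\alpha_*$ lie in $M_1$, so they are the multiples of a single vector $w$. By (\ref{eq-linear}),
\[
K_*E_*u=(a_uz-b_u)w
\]
with numbers $a_u,b_u$ independent of $t$.

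The operator $\Omega-1$ is a sum of terms $y\,(K_{\alpha_1}E_{\alpha_1})\cdots(K_{\alpha_r}E_{\alpha_r})$ with $y\in U^-$ and $r\geq1$. Such a term kills $u$ unless all $\alpha_i$ lie in $J\cup\{\alpha_*\}$, $\alpha_r=\alpha_*$, and at most one further $\alpha_i$ equals $\alpha_*$. Hence (\ref{eq-linear}) and (\ref{eq-cas}) yield
\[
(z^2q^{-c(\nu)}-1)\,u=(a_uz-b_u)\,P(z)\qquad\text{for all }z\in\C^\times,
\]
where $P$ is a vector valued polynomial of degree at most one. The left side has degree two. Therefore $w\neq0$, $a_u\neq0$, and $z_\nu:=b_u/a_u$ satisfies $z_\nu^2=q^{c(\nu)}$. The linear functional $u\mapsto a_u$ is thus injective on $Y$, so $Y=\C u$.

If $z=z_\nu$, then $u$ is killed by $E_\alpha$ for all $\alpha\in\Delta$, so it vanishes in $L(t)$. This proves (i). If $z\neq1$, then $E_*F_*v\neq0$, so the simple module $M_1$ maps injectively to $L(t)$. If also $z\neq z_\nu$, then $E_*u$, and hence $u$, is nonzero in $L(t)$.
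\end{proof}

\begin{ex}
Let $\g=\so_5$ with short simple root $\alpha_*$, $(\alpha_*,\alpha_*)=2$, and $J=\{\alpha\}$. For $\nu=2\alpha_*+\alpha$ one has $z_\nu=-q^{-2}$ by \cite[Proposition 5.1]{Mu1}. Because of the minus sign the module $L(t)$ has no counterpart over $U_\hbar(\g)$, where $K_*\equiv1$ modulo $\hbar$. This explains why the obstruction below is invisible over formal power series.
\end{ex}

\subsection{A criterion for non-quantizability}

Let $\h\subset\g$ be as in \ref{ss-def}. Suppose that $x\in\fs\cap\Lambda$ and that the derived algebra $\m$ of the centralizer of $x$ in $\g$ is simple. Let $\gamma$ be a long root of $\m$ such that the root spaces $\g_{\pm\gamma}$ lie in $\h$. Then $\gamma^\vee\in\fs$, and $\operatorname{ad}\gamma^\vee$ defines a grading
\[
\m=\m_{-2}\oplus\m_{-1}\oplus\m_0\oplus\m_1\oplus\m_2,\qquad\m_{\pm2}=\g_{\pm\gamma}.
\]
Let $\fc\subset[\m_0,\m_0]$ be the derived algebra of the centralizer of $x$ and $\gamma^\vee$ in $\h$. The $\fc$-modules $\m_1$ and $\m_{-1}$ are isomorphic.

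\begin{prop}\label{p-crit}
If $\m_1\not\subset\h$ and the symmetric square $S^2\m_1$ has no nonzero $\fc$-invariant, then $\h$ is not quantizable.
\end{prop}

\begin{proof}
We first choose the bases. Order $\Lambda$ lexicographically by the scalar products with $x$, with $\gamma$, and then with further vectors. Let $\Delta$ and $\Pi$ be the resulting bases. The simple roots orthogonal to $x$ form a base of $\m$, and $\gamma$ is its highest root.

Since $\m_1\neq0$, we have $\m\neq\lsl_2$. Neither is $\m$ of type $A_r$ with $r\geq2$, because $\m_1$ would then be a sum of two dual $\fc$-modules and $S^2\m_1$ would have an invariant. Hence the base of $\m$ is $J\cup\{\alpha_*\}$ with $J\perp\gamma$ and $(\alpha_*,\gamma^\vee)=1$, and $\gamma\in2\alpha_*+\N J$. Since $(\rho,\gamma^\vee)=1+\frac12\dim\m_1$,
\begin{equation}\label{eq-cgamma}
c(\gamma)=-\tfrac12(\gamma,\gamma)\dim\m_1\neq0.
\end{equation}

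Let $\h'\subset\m$ be the derived algebra of the centralizer of $x$ in $\h$. Then $\gamma$ is the highest root of a simple ideal $\h_\gamma$ of $\h'$, and the other simple ideals lie in $\fc$. The set $J'$ of roots in $\Pi$ orthogonal to $x$ and $\gamma$ is a base of $\fc$. The degree one part of $\h_\gamma$ is $\h\cap\m_1$, so $\h_\gamma$ is not of type $A_r$, $r\geq2$, by the same argument as before. Thus the base of $\h'$ is $J'\cup\{\beta_*\}$, and either $\beta_*=\gamma$ or $\gamma\in2\beta_*+\N J'$.

Now assume that $\varphi$ is a quantization, and choose $t$ with $z=z_\gamma$. Note that $t(\gamma)=z_\gamma$. The space $L_k$ is spanned by the vectors whose depth $\nu$ satisfies $(\nu,x)=0$ and $(\nu,\gamma^\vee)=k$. By (Q1) it is stable under $\varphi(U_p(\fc))$. For $\beta\in J'$ we have $\mu_\beta\in Q\cap\Q J=\Z J$, so $\varphi(k_\beta)v=v$. Since $L_0=\C v$, the weights also show that
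\begin{equation}\label{eq-top}
\varphi(e_{\beta_*})v=0,\qquad\varphi(e_\beta)v=\varphi(f_\beta)v=0\quad(\beta\in J').
\end{equation}

By (\ref{eq-char}), $M_2$ has the character of $S^2\m_{-1}\oplus\m_{-2}$. By Lemma \ref{l-key}(i), the constituent corresponding to $\m_{-2}$ vanishes in $L_2$. Hence $L_2$ has the character of an $\m_0$-submodule of $S^2\m_{-1}$. Applying (F2) to $U_p(\fc)$ and using the hypothesis, we conclude that
\begin{equation}\label{eq-noinv}
\text{$L_2$ contains no one dimensional $\varphi(U_p(\fc))$-submodule.}
\end{equation}

Let $a$ be the number attached to $\h_\gamma$ by Lemma \ref{l-norm}. Since $a\gamma\in Q$ and roots are indivisible in $Q$, $a$ is a nonzero integer. By (\ref{eq-cgamma}),
\begin{equation}\label{eq-agamma}
t(a\gamma)^2=q^{a\,c(\gamma)}\neq1.
\end{equation}

Suppose first that $\beta_*=\gamma$. Then $f_\gamma$ commutes with $U_p(\fc)$. So the vector $\varphi(f_\gamma)v\in L_2$ is zero by (\ref{eq-top}) and (\ref{eq-noinv}). Now (\ref{eq-relh}) gives $\varphi(k_\gamma)^2v=v$, contrary to (\ref{eq-agamma}).

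Suppose next that $\gamma\in2\beta_*+\N J'$. We apply \ref{ss-ML} and Lemma \ref{l-key} to the algebra $U_p(\h_\gamma)$ and the root $\beta_*$, marking the corresponding objects by a prime. By (\ref{eq-top}), $X:=\varphi(U_p(\h_\gamma))v$ is a nonzero quotient of a module $M'(t')$ with
\[
z'=t(a\beta_*)^2=t(a\gamma).
\]
The other simple ideals of $\h'$ act trivially on $X$. Since $\gamma\perp J'$, a $J'$-singular vector of depth $\gamma$ in $X$ would therefore violate (\ref{eq-noinv}). So $X$ has no such vector, and neither has its quotient $L'(t')$. On the other hand $M'(t')$ has one, because $M'_2$ has the character of $S^2(\h\cap\m_{-1})\oplus\m_{-2}$.

Lemma \ref{l-key}(ii) now forces $z'=1$ or $z'=z'_\gamma$. The first equality contradicts (\ref{eq-agamma}). By (\ref{eq-param}) and the analogue of (\ref{eq-cgamma}) for $\h_\gamma$, we have
\[
(z'_\gamma)^2=q^{ac'},\qquad c'=-\tfrac12(\gamma,\gamma)\dim(\h\cap\m_1).
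\]
So the second equality gives $c'=c(\gamma)$. This means that $\m_1\subset\h$, a contradiction.
\end{proof}

\section{Classification of quantizable subalgebras}\label{sec-class}

\subsection{The main results}

We say that $\h$ has \emph{maximal rank} if $\fs=\ft$. It is \emph{symmetric} if it is the fixed algebra of an automorphism of order two. A symmetric subalgebra is \emph{Hermitian} if its centre is nonzero.

\begin{thm}\label{t-maxrank}
Let $\h\subset\g$ be a reductive subalgebra of maximal rank. If $Q/\Z\Psi$ has an element of order two, then $\h$ is not quantizable. If $\g$ is of type $A$, $B$, $C$ or $D$, then $\h$ is quantizable if and only if it is a Levi subalgebra.
\end{thm}

\begin{thm}\label{t-symm}
Suppose that $\g$ is not of type $A$. A symmetric subalgebra of $\g$ is quantizable if and only if it is Hermitian.
\end{thm}

For instance, $\mathrm{sp}_{2k}\oplus\mathrm{sp}_{2l}\subset\mathrm{sp}_{2k+2l}$, $\so_9\subset F_4$, $F_4\subset E_6$ and $\so_{16}\subset E_8$ are not quantizable. In the next statement nothing is assumed about the homomorphisms.

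\begin{cor}\label{c-chain}
Let $p$ and $q$ not be roots of unity. There is no injective algebra homomorphism $U_p(\so_4)\to U_q(\so_5)$. Every algebra homomorphism $U_p(\so_{n-1})\to U_q(\so_n)$ with $n\geq7$, and every algebra homomorphism $U_p(G_2)\to U_q(\so_7)$, takes its values in $\C$.
\end{cor}

A quantization is called \emph{triangular} if $\varphi(e_\beta)\in U^0U^+$ and $\varphi(f_\beta)\in U^-U^0$ for all $\beta\in\Pi$. For such maps odd torsion can be treated as well.

\begin{thm}\label{t-triang}
A proper semisimple subalgebra of maximal rank in $\g$ has no triangular quantization.
\end{thm}

\subsection{Proof of the classification theorems}

\begin{proof}[Proof of Theorem \ref{t-maxrank}]
We use two facts from \cite[VI, 1.7]{Bo}. The closed subsystem $\Psi$ satisfies $\Phi\cap\Z\Psi=\Psi$. The roots in a subspace of $\Lambda$ have a base which extends to a base of $\Phi$.

Suppose that $Q/\Z\Psi$ has an element of order two. Then $\Pi$ is linearly dependent in $Q/2Q$. Let $\Sigma\subset\Pi$ be a minimal dependent subset, so that $\sigma:=\sum_{\beta\in\Sigma}\beta\in2Q$.

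We claim that the roots in $\Sigma$ are mutually orthogonal. Let $\beta$ be a vertex of the Dynkin diagram of $\Sigma$ with exactly one neighbour $\beta'$. Since $(\sigma,\beta^\vee)$ is even, $(\beta',\beta^\vee)=-2$. Thus $\beta$ is the short end of a double edge. A connected Dynkin diagram with more than one vertex has at least two end vertices and at most one double edge. The claim follows, and so $\Psi\cap\Q\Sigma=\pm\Sigma$.

Put $\Phi'=\Phi\cap\Q\Sigma$. This system generates the lattice $Q\cap\Q\Sigma$, which contains $\sigma/2$. Hence $\Phi'\neq\pm\Sigma$. For $\alpha\in\Phi'\setminus\pm\Sigma$ we have
\[
2\alpha=\sum_{\beta\in\Sigma}(\alpha,\beta^\vee)\beta .
\]
The coefficients are not all even, since $\alpha\notin\Psi$. By the minimality of $\Sigma$ they are all odd. In particular, $\Phi'$ is irreducible.

The set $\Sigma$ contains a long root of $\Phi'$. This is clear in the simply laced case, and in type $G_2$ one of two orthogonal roots is long. In the remaining types, each short root $\beta$ satisfies $(\alpha,\beta^\vee)=2$ for some long root $\alpha$, so $\beta\notin\Sigma$.

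Let $\gamma\in\Sigma$ be long, and choose $x\in\Lambda$ such that $\Phi'$ is the set of roots orthogonal to $x$. The roots of $\Phi'$ orthogonal to $\gamma$ are $\pm(\Sigma\setminus\{\gamma\})$. Hence $\fc=[\m_0,\m_0]$, and this algebra has corank one in $\m$. So the grading comes from a maximal parabolic subalgebra, and $\m_1$ is a simple $\fc$-module. The bracket $\m_1\times\m_1\to\m_2$ is an invariant symplectic form. By Schur's lemma $S^2\m_1$ has no invariant. Since $\h\cap\m_1=0$, Proposition \ref{p-crit} applies.

If $\g$ is classical, then $Q/\Z\Psi$ has no odd torsion, because odd primes are good for $\Phi$ \cite[I, 4.3]{SS}. So for quantizable $\h$ this group is torsion free. Then $\Psi=\Phi\cap\Z\Psi=\Phi\cap\Q\Psi$, that is, $\h$ is a Levi subalgebra. The converse was noted in \ref{ss-def}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-symm}]
We use the standard description of involutions \cite[X, \S5]{He}. A Hermitian symmetric subalgebra is a Levi subalgebra, so it is quantizable. Let $\h$ be the fixed algebra of an involution $\theta$, and suppose that $\h$ is semisimple.

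If $\theta$ is inner, then $\h$ has maximal rank and $\theta$ defines a nontrivial character $Q/\Z\Psi\to\{\pm1\}$. This finite group therefore has even order, and Theorem \ref{t-maxrank} applies.

If $\theta$ is outer, then $\g$ is of type $D_r$, $r\geq4$, or $E_6$. Up to conjugacy $\theta=\theta_0\exp(\operatorname{ad}y)$, where $\theta_0$ is a diagram involution and $y\in\fs=\ft^{\theta_0}$. The Dynkin diagram has a stable subdiagram $D_4$ on which $\theta_0$ acts nontrivially. Let $x\in\fs$ be the sum of the fundamental coweights outside this subdiagram. Then $\m=\so_8$, and $\theta$ induces an outer involution of $\m$. Up to an automorphism of $\m$, the algebra $\h\cap\m$ is therefore $\so_7$ or $\so_5\oplus\so_3$.

In both cases it contains the subalgebra $\so_4\oplus\so_3$ belonging to a decomposition $\C^8=\C^4\oplus\C^3\oplus\C$. Let $\gamma$ be a root of $\so_4$. Then $\fc=\lsl_2\oplus\so_3$ and
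\[
\m_1=(\C^2\otimes\C^3)\oplus(\C^2\otimes\C).
\]
The summands are non-isomorphic simple symplectic modules, so $S^2\m_1$ has no invariant. Exactly one of them lies in $\h$. By Proposition \ref{p-crit}, $\h$ is not quantizable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-chain}]
First we show that $G_2\subset\so_7$ is not quantizable. Take $x=0$ and a long root $\gamma$ of $G_2$. It is a root of the subalgebra $\lsl_3\subset\so_6\subset\so_7$. Then $\fc=\lsl_2$ and $\m_1=\C^4\oplus\C^2$, where only the first summand lies in $G_2$. So Proposition \ref{p-crit} applies.

Let $\varphi:U_p(\h)\to U_q(\so_n)$ be a homomorphism as in the corollary. If $\varphi(e_\beta)=0$, then $\varphi(k_\beta)^2=1$, so $\varphi(k_\beta)=\pm1$ by (F1). Then $\varphi$ kills $e_{\beta'}$ and $f_{\beta'}$ for all $\beta'$ not orthogonal to $\beta$. For simple $\h$ it follows that $\varphi$ has scalar values. It remains to exclude, in all cases, that every $\varphi(e_\beta)$ is nonzero.

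Let $\iota$ be as in Lemma \ref{l-arb}. The character of $\C^n$ pulls back to that of a faithful self-dual $\h$-module $V$ of dimension $n$. The possibilities are as follows.

For $\h=G_2$, $V$ is the simple module of dimension $7$. For $\h=\so_{n-1}$ with $n\geq7$, either $V=\C^{n-1}\oplus\C$ up to an automorphism of $\h$, or $n=8$ and $V$ is the spin module. For $n=5$ we have $V=\C^4\oplus\C$. Indeed, on any other faithful five dimensional module of $\lsl_2\oplus\lsl_2$ some coroot has the eigenvalues $\pm1,0,0,0$. It would then have the eigenvalue $\frac12$ on the spin module of $\so_5$, contrary to Lemma \ref{l-arb}(ii).

In each case $V$ is orthogonal, and a suitable basis of weight vectors gives an embedding $\h\to\so_n$ which extends $\iota$. By Lemma \ref{l-arb}(i), $\varphi$ is a quantization of its image. This image is $G_2\subset\so_7$ or a semisimple symmetric subalgebra; for the spin module this follows from triality. We have reached a contradiction to the first paragraph or to Theorem \ref{t-symm}.
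\end{proof}

\subsection{Proof of the theorem on triangular quantizations}

The argument moves the generators by Lusztig automorphisms, much as reflections are used for coideal subalgebras in \cite{HS}. For $\alpha\in\Delta$ define operators $d_\alpha^\pm$ on $U^+$ and on $U^-$ by
\[
[X,F_\alpha]=K_\alpha\,d^+_\alpha X-K_\alpha^{-1}d^-_\alpha X,\qquad
[E_\alpha,Y]=(d^+_\alpha Y)K_\alpha-(d^-_\alpha Y)K_\alpha^{-1}
\]
for $X\in U^+$ and $Y\in U^-$. Up to scalars these are the usual skew derivations. We recall that only scalars in $U^+$ are killed by all $d^+_\alpha$, that $\ker d^+_\alpha\cap U^-F_\alpha=0$, and that
\begin{equation}\label{eq-T}
\begin{gathered}
T_\alpha X\in U^+\iff d^-_\alpha X=0,\qquad
T_\alpha^{-1}X\in U^+\iff d^+_\alpha X=0,\\
T_\alpha Y\in U^-\iff d^+_\alpha Y=0.
\end{gathered}
\end{equation}
See \cite[1.2.15 and 38.1]{Lu} and \cite[Chapter 8]{Ja}.

\begin{lemma}\label{l-sep}
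Let $\h$ be semisimple of maximal rank and let $\varphi$ be a triangular quantization. Then there are nonzero elements $X_\beta\in U^+_\beta$ and $Y_\beta\in U^-_{-\beta}$, $\beta\in\Pi$, such that $[X_\beta,Y_{\beta'}]\in U^0$ for all $\beta,\beta'\in\Pi$.
\end{lemma}

\begin{proof}
Write $\varphi(e_\beta)=\sum_i g_iX_i$ and $\varphi(f_{\beta'})=\sum_jY_jh_j$, with nonzero $g_i,h_j\in U^0$ and with linearly independent $X_i\in U^+_\beta$ and $Y_j\in U^-_{-\beta'}$. Let $\tau_\nu$ be the automorphism $K_\mu\mapsto q^{-(\mu,\nu)}K_\mu$ of $U^0$. The component of $[\varphi(e_\beta),\varphi(f_{\beta'})]$ in $U^-_{-\beta'}U^0U^+_\beta$ vanishes. This means that
\begin{equation}\label{eq-gh}
\tau_{\beta'}(g_i)\,\tau_\beta(h_j)=g_ih_j\qquad\text{for all }i,j.
\end{equation}
So $g_i/g_1$ is fixed by $\tau_{\beta'}$ for all $\beta'\in\Pi$. It is a rational function on an algebraic torus. Since $\Pi$ spans $\Lambda$ and $q$ is not a root of unity, the translations $\tau_{\beta'}$ generate a Zariski dense subgroup of this torus. Hence $g_i/g_1$ is constant. The same holds for $h_j/h_1$.

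Thus $\varphi(e_\beta)=g_\beta X_\beta$ and $\varphi(f_{\beta'})=Y_{\beta'}h_{\beta'}$. By (\ref{eq-gh}) their commutator equals $g_\beta[X_\beta,Y_{\beta'}]h_{\beta'}$. Multiplication by nonzero elements of $U^0$ preserves each space $U^-_{-\eta}U^0U^+_{\eta'}$ and is injective. Therefore $[X_\beta,Y_{\beta'}]\in U^0$.
\end{proof}

\begin{lemma}\label{l-descent}
Suppose that $\ell(s_\alpha w)<\ell(w)$ and that $X$ and $T_w^{-1}X$ lie in $U^+$. Then $d^+_\alpha X=0$.
\end{lemma}

\begin{proof}
Extend a reduced word for $w$ beginning with $s_\alpha$ to one for the longest element. Let $Z_1,Z_2,\ldots$ be the corresponding root vectors, and put $l=\ell(w)$. Write $X=\sum_iA_iB_i$, where the $A_i$ are distinct PBW monomials in $Z_1,\ldots,Z_l$ and the $B_i$ are polynomials in the remaining root vectors.

The elements $T_w^{-1}A_i$ are linearly independent in $U^-U^0$, and $T_w^{-1}B_i\in U^+$. By the triangular decomposition, $B_i=0$ unless $A_i=1$. So $X$ does not involve $Z_1$, whence $T_\alpha^{-1}X\in U^+$. Now apply (\ref{eq-T}).
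\end{proof}

\begin{proof}[Proof of Theorem \ref{t-triang}]
Let $X_\beta,Y_\beta$ be as in Lemma \ref{l-sep}. Choose $w\in W$ of maximal length such that $T_wX_\beta\in U^+$ and $T_wY_\beta\in U^-$ for all $\beta$. Replace $\Pi$ by $w\Pi$ and these elements by their images under $T_w$. The conclusion of Lemma \ref{l-sep} remains true. We claim that
\begin{equation}\label{eq-claim}
d^+_\alpha X_\beta=0\qquad\text{for }\alpha\in\Delta,\ \beta\in\Pi,\ \beta\neq\alpha.
\end{equation}

If $\alpha\in\Pi$, then $Y_\alpha$ is a multiple of $F_\alpha$. So $[X_\beta,F_\alpha]$ lies in $U^0$ and has nonzero degree. Hence it is zero, and (\ref{eq-claim}) holds. If $\ell(s_\alpha w)<\ell(w)$, then (\ref{eq-claim}) follows from Lemma \ref{l-descent}.

Let now $\alpha\notin\Pi$ and $\ell(s_\alpha w)>\ell(w)$. Up to a nonzero factor, the component of $[X_\beta,Y_{\beta'}]$ in $U^-_{\alpha-\beta'}U^0U^+_{\beta-\alpha}$ is
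\[
(d^+_\alpha Y_{\beta'})K_\alpha(d^+_\alpha X_\beta)-(d^-_\alpha Y_{\beta'})K_\alpha^{-1}(d^-_\alpha X_\beta).
\]
It vanishes, so both terms vanish, for all $\beta$ and $\beta'$.

Assume that $d^+_\alpha X_\beta\neq0$ for some $\beta$. Then $d^+_\alpha$ kills all $Y_{\beta'}$. If $d^-_\alpha$ killed all $X_\beta$, then by (\ref{eq-T}) the element $s_\alpha w$ would contradict the choice of $w$. Hence $d^-_\alpha$ also kills all $Y_{\beta'}$, that is, they commute with $E_\alpha$.

Consider a module $M(t)$ with $J=\{\alpha\}$. As $Y_{\beta'}\notin U^-F_\alpha$, the vector $Y_{\beta'}v$ is $J$-singular. By the Serre relations $F_\alpha$ is locally nilpotent on $M(t)$, so $(\beta',\alpha)\leq0$ for all $\beta'\in\Pi$. Since $\Pi$ is a basis of $\Lambda$ with pairwise non-positive scalar products, $\alpha$ is then a combination of $\Pi$ with non-positive coefficients. This is impossible, because $\alpha$ and all elements of $\Pi$ are positive roots. Thus (\ref{eq-claim}) is proved.

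If some $\beta\in\Pi$ were not in $\Delta$, then $X_\beta$ would be killed by all $d^+_\alpha$ and so be zero. Therefore $\Pi=\Delta$ and $\h=\g$.
\end{proof}

\section{The even part of a quantum supergroup}\label{sec-super}

Let now $\g=\g_{\bar0}\oplus\g_{\bar1}$ be a basic classical Lie superalgebra with its distinguished base $\Delta=J\cup\{\alpha_*\}$, where $\alpha_*$ is the only odd simple root. In type I the set $J$ is a base of $\g_{\bar0}$, so the even part has an evident quantization.

We assume that $\g$ is of type II, that is, $\g=\mathrm{osp}(m|2n)$ with $m\neq2$, $D(2,1;\lambda)$, $F(4)$ or $G(3)$. Then $\g_{\bar0}$ is semisimple with base $\Pi=J\cup\{\gamma\}$, where $\gamma\in2\alpha_*+\N J$. The negative odd root spaces are one dimensional. Their sum is the simple module of highest weight $-\alpha_*$ for the Levi subalgebra belonging to $J$ (see \cite{Ka}).

Suppose that $q^{(\beta,\beta)}$ is not a root of unity for any even root $\beta$. The algebra $U_q(\g)$ is defined as before, with the supercommutator of $E_\alpha$ and $F_{\alpha'}$ equal to $\delta_{\alpha\alpha'}(K_\alpha-K_\alpha^{-1})$. The algebras $U^\pm$ are the free algebras modulo the radical of the standard Hopf pairing \cite{Ya}. Quantizations of $\g_{\bar0}$ are defined by (Q1) and (Q2).

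\begin{thm}
If $\g$ is of type II, then $\g_{\bar0}\subset\g$ is not quantizable.
\end{thm}

\begin{proof}
We first check that Lemma \ref{l-key} remains valid. The canonical element of the non-degenerate pairing satisfies (F3) in the graded tensor product, as in any Drinfeld double \cite{Ya}. The operator $\Omega$ is even, so we again obtain $\Omega F_\alpha=F_\alpha K_\alpha^2\Omega$ and (\ref{eq-cas}). Here $\rho=\rho_{\bar0}-\rho_{\bar1}$, which satisfies $2(\rho,\alpha)=(\alpha,\alpha)$ for $\alpha\in\Delta$. Formula (\ref{eq-linear}) is unchanged.

The Serre relations for the even roots $\alpha\in J$ make $M(t)$ an integrable $U_J$-module. Each $M_k$ has finite dimensional weight spaces and weights bounded above, so it is finite dimensional. Thus $M_1$ is simple of highest weight $-\alpha_*$, and by (F2) its weight spaces are one dimensional. The proof of Lemma \ref{l-key} used nothing else.

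Let $\varphi$ be a quantization. As in Lemma \ref{l-norm} we may assume that $\varphi(k_\beta)=K_{\mu_\beta}$ with $\mu_\beta\in Q$. Choose $t$ with $z=z_\gamma$. Then $L_2$ has no $J$-singular vector of depth $\gamma$. By (F2) the same is true for the action of the elements $\varphi(e_\beta)$, $\beta\in J$, because both actions have the same character.

But $\varphi(f_\gamma)v$ has depth $\gamma$ and is killed by these elements. So it is zero, and (\ref{eq-relh}) gives $t(\mu_\gamma)^2=1$. Since $\mu_\gamma\in\Q^\times\gamma$, the number $t(\gamma)^2=q^{c(\gamma)}$ is a root of unity.

On the other hand, $\gamma$ is a simple root of $\g_{\bar0}$, so $c(\gamma)=2(\rho_{\bar1},\gamma)$. This is a rational multiple of $(\gamma,\gamma)$. It is nonzero, because $\rho_{\bar1}\neq0$ is orthogonal to $J$, the set $\Pi$ spans $\ft^*$, and the form is non-degenerate. Hence $q^{c(\gamma)}$ is not a root of unity, a contradiction.
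\end{proof}

\end{document}
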